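\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{What is the Berry phase of a Rabi eigenstate modulo $2\pi$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Berry phase (BP) of an atom in a quantized field is $2\pi$ times the mean
photon number, and it is known to survive without the rotating wave
approximation (arXiv:1502.02356). However, a phase is defined only modulo
$2\pi$, so its value requires the photon number with an absolute error much
smaller than one. We reach this accuracy rigorously for almost all eigenstates
of the generic Rabi model, at arbitrary fixed couplings. If the rotating and
counter-rotating couplings differ, the BPs concentrate at one value, which is
given by an elliptic integral. If they are equal, however weak, the BPs
oscillate with an amplitude growing as the fourth root of the energy and become
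uniformly distributed on the circle. For the superradiant ground state we prove
a formula with vanishing error, which shows that the variational BP can be wrong
by $\pi$. A three-level atom displays a third distribution, of arcsine type.
\vspace{0.3cm}

PACS number(s): 42.50.Pq, 03.65.Vf, 03.65.Sq
\end{abstract}

\maketitle

\section{Introduction}

An eigenstate carried slowly around a loop of Hamiltonians returns with a
geometric phase factor, the Berry phase (BP)~\cite{Berry}. In 2002
Fuentes-Guridi \textit{et al.}~\cite{FG} found such a phase in the
Jaynes-Cummings (JC) model by rotating the phase of the quantized field. Larson
later argued that it is an artifact of the rotating wave approximation
(RWA)~\cite{Larson}. Wang, Wei and Liang~\cite{WWL} answered that the BP equals
$2\pi\bar n$, with $\bar n$ the mean photon number, and that $\bar n>0$ in every
eigenstate of the Rabi model. They also evaluated the ground-state BP
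variationally for two- and three-level atoms. Approximate and numerical studies
of low levels support a nonzero BP~\cite{Liu,Mao}, and the review~\cite{Xie}
regards its existence as settled.

An interference experiment, however, sees only the fractional part of $\bar n$.
Positivity says nothing about it, and neither does an estimate with a small
relative error. For the ground state, the best rigorous estimates known to us
are those of Unanyan, Fleischhauer and Vitanov~\cite{UFV}, which
extend Ref.~\cite{HMS}. In the superradiant regime they place $\bar n$ within
$\sqrt2\lambda/\omega$ of the variational value, where $\lambda$ is the coupling
and $\omega$ the field frequency. This window spans many periods of the phase
when $\lambda\gg\omega$. For high levels, Boutet de Monvel and
Zielinski~\cite{BZ} proved a three-term formula for the $n$th \emph{energy} with
remainder $O(n^{-1/2+\epsilon})$. It underlies recent work on level
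statistics~\cite{Rudnick,Li}, and the biased model has also been
treated~\cite{CZ}. But $\bar n$ is the derivative of the energy with respect to
$\omega$, and each derivative costs a factor $\sqrt n$. Even a formal
differentiation of that remainder leaves an error $O(n^{\epsilon})$, so the
phase remains undetermined.

In this paper we determine the BP modulo $2\pi$. The main result is a dichotomy
for the generic Rabi Hamiltonian of Ref.~\cite{WWL}, valid at all couplings. As
$K\to\infty$, the distribution of the BPs of the lowest $K$ eigenstates
converges to a point mass at an explicit angle if the rotating and
counter-rotating couplings differ. It converges to the uniform distribution if
they are equal and nonzero. Both statements follow from asymptotic formulas for
individual levels.

Sec.~II fixes the notation and shows when the BP of a given level is trivial.
Sec.~III treats the ground state and then proves the two halves of the
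dichotomy. Sec.~IV extends the results to a three-level atom, whose lower levels
need not be degenerate. Sec.~V contains the conclusion and discussion.

\section{General formulation and the BP of a fixed level}

Let $\nu>0$ be the atomic frequency, and let $\lambda,\lambda_{NR}\ge0$ be the
rotating and counter-rotating couplings. In units of $\omega$ the Hamiltonian is
\begin{equation}
H=N+\Delta\sigma_z+Ta+T^\dagger a^\dagger,\qquad T=g_1\sigma_++g_2\sigma_-,
\label{H}
\end{equation}
with $N=a^\dagger a$, $\Delta=\nu/2\omega$, $g_1=\lambda/\omega$ and
$g_2=\lambda_{NR}/\omega$. The JC model has $g_2=0$ and the Rabi model has
$g_1=g_2=g$. Along the loop $e^{-i\varphi N}He^{i\varphi N}$,
$0\le\varphi\le2\pi$, a normalized eigenstate $\psi$ acquires the
BP~\cite{FG,WWL}
\begin{equation}
\gamma=2\pi\bar n,\qquad \bar n=\langle\psi|N|\psi\rangle .
\end{equation}
We call the BP \emph{trivial} if $\gamma\in2\pi\mathbb Z$. In a degenerate level
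we choose the eigenstates that diagonalize $N$ within that level. For $g_1g_2>0$
these are the eigenstates of the parity $(-1)^N\sigma_z$. Indeed, in each parity
sector $H$ is a Jacobi matrix with nonzero off-diagonal entries $g_1\sqrt{m+1}$
or $g_2\sqrt{m+1}$, where $m$ is the photon number, so it has simple spectrum
there.

The existence claim of Ref.~\cite{WWL} can now be made exact. Let
$(g_1,g_2)=\tau(c_1,c_2)$ with $c_1,c_2>0$. \emph{The BP of each level is trivial
at infinitely many values of $\tau>0$, and these values are isolated.} In
particular, all BPs are nontrivial except at countably many $\tau$.

To see this, take the level $E_k$, $k\ge0$, of one sector. It is simple, so $E_k$
and $\bar n$ are real analytic in $\tau>0$~\cite{Kato}. Apply the min-max
principle to the $k+1$ vectors $(|m\rangle-|m+1\rangle)/\sqrt2$ of that sector,
with $m=m_0,m_0+3,\dots,m_0+3k$. This gives
$\limsup_{\tau\to\infty}E_k/\tau\le-\min(c_1,c_2)\sqrt{m_0}$ for every $m_0$.
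On the other hand $E_k\ge-\Delta-2\|T\|\sqrt{\bar n}$, with $\|T\|\propto\tau$.
Hence $\bar n\to\infty$. A nonconstant analytic function takes integer values
only at isolated points, and the claim follows.

\section{BP modulo $2\pi$ in the generic Rabi model}

We first correct the variational BP of the ground state, and then turn to the
high levels. In Sec.~III\,A the constants in $O(\cdot)$ are absolute. Elsewhere
they depend on the fixed parameters of the Hamiltonian, as do the constants
denoted by $C$.

\subsection{Ground-state BP beyond the variational approximation}

Let $g_1=g_2=g$ and $\lambda>\lambda_c=\sqrt{\omega\nu}/2$. Put
\[
\Gamma=\sqrt2g,\qquad \xi=\frac{\lambda_c^2}{\lambda^2}=\frac{\Delta}{\Gamma^2},
\qquad \mu=\sqrt{1-\xi^2},\qquad \varepsilon=\frac1{\Gamma\mu^{3/2}} .
\]
The variational BP of Ref.~\cite{WWL} is $2\pi g^2\mu^2$. We show that,
\emph{for all parameters with $\varepsilon\le1$,}
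\begin{equation}
\gamma_{gs}=2\pi g^2\mu^2-\pi\,\frac{(1-\mu)(1+2\mu)}{\mu}
+O\!\left(\frac{\sqrt\varepsilon}{\mu}\right).
\label{gs}
\end{equation}
At fixed $\lambda/\lambda_c$ the error is $O(g^{-1/2})$, compared with $O(g)$ in
Ref.~\cite{UFV}. The second term can be anticipated by formally differentiating
the effective ground-state energy of Hwang, Puebla and Plenio~\cite{Hwang}. What
we add is the proof and the uniform error bound.

Write $a=(x+ip)/\sqrt2$, $x_0=\Gamma\mu$ and
$q=\Gamma(1+\xi\sigma_z)+x\sigma_x$. Direct multiplication gives
\begin{gather}
H=\tfrac12(p^2+q^2)-\tfrac12-g^2(1+\xi^2),\qquad
N=\tfrac12(p^2+q^2)-\tfrac12+g^2\mu^2-\Gamma q,\label{sos}\\
\{q,\sigma_z\}=2\Gamma(\xi+\sigma_z),\qquad
\{q,\sigma_x\}=2(x+\Gamma\sigma_x),\qquad
q^2-2\Gamma q=x^2-x_0^2.\label{alg}
\end{gather}
The difficult term in $N$ is $\Gamma q$, and we remove it by an exact identity.
Eigenfunctions of $H$ are Schwartz functions, so commutators of $H$ with
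polynomials in $x,p$ and the Pauli matrices have zero mean. The virial theorem
reads
\[
\langle p^2\rangle=\langle x^2+\Gamma x\sigma_x\rangle
=\langle q^2-\Gamma q-\Gamma^2\xi(\xi+\sigma_z)\rangle .
\]
Using the first relation of Eq.~(\ref{alg}) twice, together with
$[q,\sigma_z]=-2ix\sigma_y$, we find
\[
\Gamma^2(\xi+\sigma_z)=q\sigma_zq-\Gamma\xi q-\tfrac i2[q,x\sigma_y].
\]
Since $[H,x\sigma_y]=-ip\sigma_y+\Gamma[q,x\sigma_y]$ has zero mean,
\begin{equation}
\mu^2\Gamma\langle q\rangle=\langle q^2-p^2\rangle-\xi\langle q\sigma_zq\rangle
-\frac{\xi}{2\Gamma}\langle p\sigma_y\rangle .
\label{virial}
\end{equation}
The right side is needed only to leading order. We obtain it by bounding
$\langle p^2\rangle$ and $\langle q^2\rangle$ from both sides.

The matrix $q(x_0)$ has eigenvalues $0$ and $2\Gamma$. Choose its orthonormal
eigenvectors $\chi_0,\chi_1$ so that $\sigma_x\chi_0=-\mu\chi_0+\xi\chi_1$. Let
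$y=x-x_0$, $\beta=\xi/2\Gamma$ and $\phi=(\mu/\pi)^{1/4}e^{-\mu y^2/2}$. The trial
state $\Psi=\phi\,(\chi_0-\beta y\chi_1)$ has $\|\Psi\|\ge1$ and
$q\Psi=-\phi\,(\mu y\chi_0+\beta y^2\sigma_x\chi_1)$. Therefore
$\|q\Psi\|^2=\mu/2+3\beta^2/4\mu^2$ and $\|p\Psi\|^2=\mu/2+3\beta^2/4$. By
Eq.~(\ref{sos}) the ground state $\psi$ obeys
\begin{equation}
\langle p^2+q^2\rangle\le\mu\left(1+\tfrac38\varepsilon^2\right).
\label{upper}
\end{equation}

Next let $f(x)=x/x_0$ for $|x|\le x_0$, and $f(x)=\operatorname{sgn}x$ otherwise.
Integration by parts gives
\[
2\|p\psi\|\,\|q\psi\|\ge|\langle(fq)'\rangle|=|\langle f\sigma_x+f'q\rangle| .
\]
Here $|\langle f'q\rangle|\le\|q\psi\|/x_0=O(\mu\varepsilon)$ by
Eq.~(\ref{upper}). The second relation of Eq.~(\ref{alg}) gives
$\langle f\sigma_x\rangle=-\langle fx\rangle/\Gamma+O(\|q\psi\|/\Gamma)$. The
third, with $|fx-x_0|\le|x^2-x_0^2|/x_0$, gives
\[
|\langle fx\rangle-x_0|\le\frac{\|q\psi\|^2+2\Gamma\|q\psi\|}{x_0}
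=O(\Gamma\mu\varepsilon).
\]
Thus $2\|p\psi\|\|q\psi\|\ge\mu-O(\mu\varepsilon)$. Together with
Eq.~(\ref{upper}) this implies $(\|p\psi\|-\|q\psi\|)^2=O(\mu\varepsilon)$ and
\begin{equation}
\langle p^2\rangle=\tfrac\mu2+O(\mu\sqrt\varepsilon),\qquad
\langle q^2\rangle=\tfrac\mu2+O(\mu\sqrt\varepsilon).
\label{equi}
\end{equation}

Finally, $(q^2)''=2$ implies
$\operatorname{Re}\langle p^2\psi,q^2\psi\rangle=\|qp\psi\|^2-1\ge-1$. As $\psi$
is an eigenvector of $p^2+q^2$, it follows that
$\|q^2\psi\|^2\le\langle p^2+q^2\rangle^2+2=O(1)$. Hence
\[
\langle q\sigma_zq\rangle=-\xi\langle q^2\rangle
+\frac{\langle q\{q,\sigma_z\}q\rangle}{2\Gamma}
=-\xi\langle q^2\rangle+O(\mu^2\varepsilon),
\]
and $\langle p\sigma_y\rangle/\Gamma=O(\mu^2\varepsilon)$ as well.
Equations~(\ref{virial}) and (\ref{equi}) now give
$\Gamma\langle q\rangle=\xi^2/2\mu+O(\sqrt\varepsilon/\mu)$. Inserting this in
Eq.~(\ref{sos}) proves Eq.~(\ref{gs}).

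The correction does not disappear in the limit $\nu/\omega\to\infty$, where the
variational energy is asymptotically exact. At $\lambda=2^{1/4}\lambda_c$ it
equals $-\pi$, so the variational phase factor has the wrong sign.

\subsection{Concentration of the BPs for unequal couplings}

Let $g_1\neq g_2$. Write $g_1e^{-it}+g_2e^{it}=b(t)e^{-i\vartheta(t)}$ with
$b>0$. The angle $\vartheta$ has winding number $w=\operatorname{sgn}(g_1-g_2)$.
With a bar over a function of $t$ denoting its mean over a period,
\[
\operatorname{Var}b=\overline{b^2}-\bar b^{\,2}
=g_1^2+g_2^2-\frac{4(g_1+g_2)^2}{\pi^2}\,
\mathsf E\!\left(\frac{2\sqrt{g_1g_2}}{g_1+g_2}\right)^{\!2},
\]
where $\mathsf E(k)=\int_0^{\pi/2}(1-k^2\sin^2t)^{1/2}dt$. We show that
\emph{all but $O(\sqrt K)$ of the lowest $K$ eigenstates satisfy}
\begin{equation}
\gamma=\pi\,(1+\operatorname{Var}b)+O(E^{-1/2})\pmod{2\pi},
\label{aniso}
\end{equation}
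\emph{where $E$ is the energy of the state.} We construct approximate
eigenstates by the matrix WKB method~\cite{LF} on a circle in the Bargmann
plane, and then show by counting that they account for almost all levels.

Temporarily replace $N$ in Eq.~(\ref{H}) by $\omega N$, with $\omega$ near $1$.
Fix a large integer $n$, and put $h=n^{-1/2}$ and $P=-i\,d/dt$. Map spinor-valued
trigonometric polynomials to states by
\[
\mathcal J\sum_jv_je^{ijt}=\sum_j\sqrt{\frac{(n+j)!}{n!\,n^j}}\;
|n+j\rangle\otimes v_j .
\]
For $|j|=O(\sqrt n)$ the weights are bounded above and away from zero. Under
$\mathcal J$, the operators $N$, $a^\dagger$ and $a$ correspond exactly to $n+P$,
$h^{-1}e^{it}$ and $e^{-it}(h^{-1}+hP)$. Thus $H\mathcal J=\mathcal J\mathcal H$,
with
\[
\mathcal H=\omega n+h^{-1}M+\omega P+\Delta\sigma_z+he^{-it}TP,\qquad
M=e^{-it}T+e^{it}T^\dagger .
\]
The matrix $M$ has eigenvalues $sb$, $s=\pm1$, with eigenvectors
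$\chi_s=(1,se^{i\vartheta})^{\mathsf T}/\sqrt2$. For each $s$ define a periodic
function $S$ by $\omega S'=s(\bar b-b)$ and $S(0)=0$. We seek a periodic solution
of $\mathcal Hv=\mathcal Ev$ in the form
\[
v=e^{iS/h}\sum_{k\ge0}h^ku_k,\qquad
\mathcal E=\omega n+\frac{s\bar b}{h}+\sum_{k\ge0}h^k\epsilon_k .
\]
With $u_{-1}=u_{-2}=0$, the order $h^k$, $k\ge-1$, reads
\begin{equation}
(M-sb)u_{k+1}+(\omega P+\Delta\sigma_z+S'e^{-it}T)u_k+e^{-it}TPu_{k-1}
=\sum_{j=0}^k\epsilon_ju_{k-j}.
\label{rec}
\end{equation}

Put $u_k=F_k\chi_s+G_k\chi_{-s}$. The $\chi_{-s}$ component of Eq.~(\ref{rec})
determines $G_{k+1}$ after division by $-2sb$, and $G_0=0$. For the $\chi_s$
component we use $\chi_s^\dagger\sigma_z\chi_s=0$,
$\chi_s^\dagger P\chi_s=\vartheta'/2$, $e^{-it}T=(M+iM')/2$ and
$\chi_s^\dagger M'\chi_s=sb'$. At $k=0$ it becomes
\[
(\omega P+\Omega-\epsilon_0)F_0=0,\qquad
\Omega=\frac{\omega\vartheta'}2+\frac{(\bar b-b)(b+ib')}{2\omega}.
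\]
This has a periodic solution without zeros if we choose
\begin{equation}
\epsilon_0=\overline{\Omega}=\frac{\omega w}2-\frac{\operatorname{Var}b}{2\omega}.
\label{e0}
\end{equation}
For $k\ge1$ the $\chi_s$ component has the form
$\omega P(F_k/F_0)=\epsilon_k+f_k$, with $f_k$ a known periodic function. It has
a periodic solution when $\epsilon_k$ is minus the mean of $f_k$. All
coefficients can be chosen smooth in $(t,\omega)$, and they do not depend on $h$.

We stop at $u_4$ and $\epsilon_3$. Then $(\mathcal H-\mathcal E)v$ is
$h^4e^{iS/h}$ times a function with bounded derivatives in $(t,\omega)$. Fix
$C_0>2\max|S'|$ and discard the harmonics of $v$ with $|j|>C_0/h$. By repeated
integration by parts, the discarded part and its derivatives are smaller than any
power of $h$. Applying $\mathcal J$ to the rest gives a state $\Phi_{n,s}$. With
$R=(H-\mathcal E)\Phi_{n,s}$,
\[
\|\Phi_{n,s}\|\asymp1,\qquad\|\partial_\omega\Phi_{n,s}\|=O(h^{-1}),\qquad
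\|R\|=O(h^4),\qquad\|\partial_\omega R\|=O(h^3).
\]
Differentiate the definition of $R$ with respect to $\omega$ and take the inner
product with $\Phi_{n,s}$. Since $H$ is self-adjoint,
$\|(H-\mathcal E^*)\Phi_{n,s}\|=\|R\|$. So at $\omega=1$
\begin{equation}
\frac{\langle\Phi_{n,s}|N|\Phi_{n,s}\rangle}{\|\Phi_{n,s}\|^2}
=\partial_\omega\mathcal E+O(h^3)
=n+\frac{w+\operatorname{Var}b}2+O(h).
\label{HF}
\end{equation}

Now set $\omega=1$ and consider the energy range $[X,2X]$ with $X$ large, so that
$h\asymp X^{-1/2}$. Let $I_{n,s}$ be the interval of half-width $X^{-1/2}$
centered at
\[
\operatorname{Re}\mathcal E=n+s\bar b\sqrt n+\epsilon_0+O(h).
\]
The range contains $2X+O(\sqrt X)$ of these intervals. Each contains an
eigenvalue, because $\|R\|=O(h^4)$. Intervals with the same $s$ are disjoint. If
$I_{n,+}$ meets $I_{n+j,-}$, then
\[
\bar b\,(\sqrt n+\sqrt{n+j})-j=O(X^{-1/2}).
\]
This forces $j=O(\sqrt X)$. For each $j$ it allows only $O(1)$ values of $n$,
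since the left side increases with $n$ at a rate $\asymp X^{-1/2}$. After
removing $O(\sqrt X)$ intervals, the remaining ones are therefore disjoint.

On the other hand,
$\pm(Ta+T^\dagger a^\dagger)\le X^{-1/2}N+X^{1/2}\|T\|^2$. By the min-max
principle the range contains $2X+O(\sqrt X)$ eigenvalues, counted with
multiplicity. Consequently, all but $O(\sqrt X)$ of them are simple and are the
only eigenvalue in some $I_{n,s}$. By the spectral theorem, the eigenvector
$\psi$ of such a level differs from $\Phi_{n,s}/\|\Phi_{n,s}\|$ by $O(h^3)$, up to
a phase. As $\|N\psi\|$ and $\|N\Phi_{n,s}\|$ are $O(h^{-2})$, the last expression
in Eq.~(\ref{HF}) also gives $\bar n$. Summing the exceptions over dyadic ranges
proves Eq.~(\ref{aniso}).

In the JC model $b$ is constant, and we recover the limit $\pi$ of the exact
solution. A weak counter-rotating coupling shifts this limit by
$\pi g_2^2/2$ to leading order.

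\subsection{Equidistribution of the BPs for equal couplings}

For $g_1=g_2=g>0$ the function $b$ has zeros and the preceding construction
fails. For large $n$ and $s=\pm1$ there is exactly one eigenstate of parity
$s(-1)^n$ with energy $n-g^2+o(1)$, and these states exhaust the high
spectrum~\cite{BZ}. (This is also derived below.) We show that \emph{their BPs
are}
\begin{equation}
\frac{\gamma_{n,s}}{2\pi}=n+g^2+s\Delta\sqrt{\frac{8g}{\pi}}\;n^{1/4}
\sin\!\left(4g\sqrt n-\frac\pi4\right)+O(n^{-1/4}\ln^3n),
\label{iso}
\end{equation}
\emph{and that they are uniformly distributed modulo $2\pi$.} The explicit terms
agree with the formal derivative of the energy in the displaced-oscillator
approximation~\cite{Feranchuk,Irish,BZ}. The work lies in showing that nothing
else contributes at order one, although $\Delta$ is arbitrary and each
second-order term nearest to the diagonal is of that order.

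\paragraph*{Displacement matrix elements.}
For $r>0$ let $D(\pm r)=e^{\pm r(a^\dagger-a)}$ and
\[
\ell_n(r)=\langle n|D(r)|n\rangle=e^{-r^2/2}L_n(r^2),\qquad
p_n(j)=|\langle n+j|D(r)|n\rangle|^2,
\]
with $p_n(j)=0$ for $j<-n$. We use two classical formulas for Laguerre
polynomials (Ref.~\cite{Szego}, Theorems 8.22.4 and 8.22.1). The formula of Hilb
type states that, uniformly for bounded $r\ge0$,
\begin{equation}
\ell_n(r)=J_0\big(2r\sqrt{n+1/2}\big)+O(n^{-3/4}).
\label{Hilb}
\end{equation}
Fej\'er's formula states that, for fixed $u>0$,
\[
e^{-u/2}L_n^{(\alpha)}(u)=\frac{n^{\alpha/2-1/4}}{\sqrt\pi\,u^{\alpha/2+1/4}}
\cos\!\left(2\sqrt{nu}-\frac{\alpha\pi}2-\frac\pi4\right)+O(n^{\alpha/2-3/4}).
\]
With $L_n'=-L_{n-1}^{(1)}$ it gives, for fixed $r>0$,
\begin{equation}
r\ell_n'(r)=-2\sqrt{\frac r\pi}\,n^{1/4}\sin\!\left(2r\sqrt n-\frac\pi4\right)
+O(n^{-1/4}),\qquad
r\partial_r\ell_n(r)^2=\frac2\pi\cos(4r\sqrt n)+O(n^{-1/2}).
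\label{Fejer}
\end{equation}
The composition law of displacements gives
\begin{equation}
\sum_jp_n(j)e^{ijt}=\langle n|D(-r)e^{it(N-n)}D(r)|n\rangle
=e^{ir^2\sin t}\,\ell_n\big(2r|\sin\tfrac t2|\big).
\label{char}
\end{equation}
We draw two consequences from these formulas.

The first is a norm bound. Let $z=2r\sqrt{n+1/2}$. Since
$J_0(2z\sin\frac t2)=\sum_jJ_j(z)^2e^{ijt}$, Eqs.~(\ref{Hilb}) and (\ref{char})
yield
\[
p_n(j)=\sum_lJ_l(r^2)J_{j-l}(z)^2+O(n^{-3/4})
\]
uniformly in $j$. Van der Corput's lemma gives $J_m(z)^2\le C/z$ for
$|m|\le3z/4$, and $J_l(r^2)$ decays faster than exponentially in $l$. Hence
$p_n(j)\le Cn^{-1/2}$ for $|j|\le r\sqrt n$. Put
\[
W=(1+|N-n|)^{-1/2},\qquad \rho=n^{-1/4}\ln n .
\]
The block of $WD(\pm r)W$ with $|N-n|\le r\sqrt n/4$ on both sides then has
Hilbert-Schmidt norm $O(\rho)$. Outside this window $W=O(n^{-1/4})$, while $D$ is
unitary. Moreover, $\sqrt m\le\sqrt n+|m-n|^{1/2}$ implies
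$\|W(a^\dagger-a)u\|\le C\sqrt n\|Wu\|+C\|u\|$. Therefore
\begin{equation}
\|WD(\pm r)W\|=O(\rho),\qquad \|W(a^\dagger-a)D(\pm r)W\|=O(\sqrt n\,\rho).
\label{norm}
\end{equation}

The second consequence is a summation formula. Let
$c_j=\frac1{2\pi}\int_{-\pi}^\pi k(t)e^{ijt}dt$, where $k$ is smooth on $[0,\pi]$
and $k(-t)=k(t)^*$. Then
\begin{equation}
\sum_jc_j\,r\partial_rp_n(j)
=\frac2\pi\operatorname{Re}k(\pi)\,\cos(4r\sqrt n)+O(n^{-1/4}).
\label{sum}
\end{equation}
For real constant $k$ this is Eq.~(\ref{Fejer}), because $p_n(0)=\ell_n(r)^2$. We
may therefore assume $\operatorname{Re}k(\pi)=0$. By Eq.~(\ref{char}),
\[
\sum_jc_jp_n(j)=\frac1\pi\int_0^\pi B(t,r)\,\ell_n\big(2r\sin\tfrac t2\big)\,dt,
\qquad B=\operatorname{Re}\big[k(t)e^{ir^2\sin t}\big].
\]
On the factor $\ell_n$, the operator $r\partial_r$ acts as
$2\tan\frac t2\,\partial_t$. Since $B(\pi,r)=0$, the function $B\tan\frac t2$ is
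smooth on $[0,\pi]$, and it vanishes at $t=0$. One integration by parts bounds
the left side of Eq.~(\ref{sum}) by
$C|\ell_n(2r)|+C\int_0^\pi|\ell_n(2r\sin\frac t2)|\,dt$. This is $O(n^{-1/4})$ by
Eq.~(\ref{Hilb}) and $|J_0(u)|\le u^{-1/2}$, which proves Eq.~(\ref{sum}).

\paragraph*{Perturbation formula.}
For later use in Sec.~IV we take $H=N+A+gY(a+a^\dagger)$ with Hermitian atomic
matrices $A$ and $Y$. Let $A_0$ be the part of $A$ that is diagonal in an
eigenbasis of $Y$, whose eigenvalues we assume distinct. With
$Z=gY(a^\dagger-a)$,
\[
e^ZHe^{-Z}=H_d+V,\qquad H_d=N-g^2Y^2+A_0,\qquad V=e^Z(A-A_0)e^{-Z}.
\]
Here $V$ is a finite sum of atomic matrices times operators $D(\pm r)$ with
$r>0$. Put $\dot V=g\partial_gV=[Z,V]$. By Eq.~(\ref{norm}),
$\|WVW\|=O(\rho)$ and $\|W\dot VW\|=O(\sqrt n\rho)$.

We work in a parity sector, and assume that it has an orthonormal basis
$\{|f\rangle\}$ of common eigenvectors of $N$, $Y^2$ and $H_d$, whose energies
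$E_f$ are separated by a fixed gap. Let $|f_0\rangle$ have $n$ photons.

Suppose that $\zeta-n$ is bounded and that $\zeta\in\mathbb C$ lies at distance at
least $C_1\rho$ from all $E_f$. Then
$\|W^{-1}(H_d-\zeta)^{-1}W^{-1}\|\le C/(C_1\rho)$. For a large constant $C_1$,
the equation $\psi=-\tau(H_d-\zeta)^{-1}V\psi$ thus has no nonzero solution for
$0\le\tau\le1$. By continuity of the spectral projections in $\tau$, exactly one
eigenvalue $E$ of $H_d+V$ lies within $C_1\rho$ of $E_{f_0}$. There are no other
high eigenvalues.

Let $\psi$ be its eigenvector, $Q=1-|f_0\rangle\langle f_0|$ and
$G(\zeta)=Q(\zeta-H_d)^{-1}$. Near $\zeta=E_{f_0}$, the operator
$W^{-1}G(\zeta)W^{-1}$ and its $\zeta$ derivative are bounded uniformly in $n$.
From $Q\psi=G(E)V\psi$ we get $\|W^{-1}Q\psi\|\le C\rho\|W^{-1}\psi\|$. We can
therefore normalize $\langle f_0|\psi\rangle=1$, and one iteration gives
\begin{equation}
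\psi=|f_0\rangle+\psi_1+\psi_2,\qquad \psi_1=G(E_{f_0})V|f_0\rangle,\qquad
\|W^{-1}\psi_k\|=O(\rho^k),
\label{psi}
\end{equation}
with $\psi_1$ and $\psi_2$ orthogonal to $|f_0\rangle$.

The physical photon number is represented by
$e^ZNe^{-Z}=N+g^2Y^2-gY(a+a^\dagger)$. Also
$[Z,H_d+V]=-gY(a+a^\dagger)+\dot V$ has zero mean in $\psi$. Hence
$\bar n=\langle N+g^2Y^2-\dot V\rangle$, the mean being taken in
$\psi/\|\psi\|$. By Eq.~(\ref{psi}), the first two terms equal their values in
$|f_0\rangle$ up to $O(\rho^2)$, and
\[
\langle\dot V\rangle=\langle f_0|\dot V|f_0\rangle
+2\operatorname{Re}\langle f_0|\dot V|\psi_1\rangle+O(\sqrt n\rho^3).
\]
We conclude that
\begin{equation}
\bar n=n+g^2\langle f_0|Y^2|f_0\rangle-g\partial_gV_{f_0f_0}
-\sum_{f\ne f_0}\frac{g\partial_g|V_{ff_0}|^2}{E_{f_0}-E_f}
+O(n^{-1/4}\ln^3n).
\label{master}
\end{equation}

\paragraph*{Application to the Rabi model.}
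Now $Y=\sigma_x$, $A=\Delta\sigma_z$, $A_0=0$ and $V=\Delta e^{2Z}\sigma_z$. Let
$|m,s\rangle$ have $m$ photons and $\sigma_z=s$. A parity sector contains one such
vector for each $m$, with energy $m-g^2$, so the gap condition holds. For
$|f_0\rangle=|n,s\rangle$ and $r=2g$ we have $V_{f_0f_0}=s\Delta\ell_n(r)$. If
$|f\rangle$ has $n+j$ photons, then $|V_{ff_0}|^2=\Delta^2p_n(j)$.

The sum in Eq.~(\ref{master}) thus has the coefficients $c_j=-1/j$ and $c_0=0$.
These correspond to $k(t)=i(\pi-t)$ on $(0,\pi]$. Since $k(\pi)=0$,
Eq.~(\ref{sum}) shows that the whole sum is $O(n^{-1/4})$. The term
$-g\partial_gV_{f_0f_0}$ is given by Eq.~(\ref{Fejer}), and Eq.~(\ref{iso})
follows.

It remains to prove equidistribution. Let
\begin{equation}
F(y)=\alpha_1\sqrt y\,\sin(4gy-\pi/4)+\alpha_2\cos4gy,\qquad \alpha_1\ne0,
\label{F}
\end{equation}
where $\alpha_2$ is included for Sec.~IV. Fix an integer $l\neq0$. Since
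$dF(\sqrt n)/dn=O(n^{-1/4})$,
\[
\sum_{n\le K}e^{2\pi ilF(\sqrt n)}
=\int_1^{\sqrt K}2y\,e^{2\pi ilF(y)}\,dy+O(K^{3/4}).
\]
Cut the integral into intervals of length $\pi/2g$. On the interval starting at a
large $y_0$, the function $F$ differs by $O(y_0^{-1/2})$ from one period of a
sinusoid with amplitude $\mathcal A\asymp\sqrt{y_0}$. For that sinusoid the
exponential has mean $J_0(2\pi l\mathcal A)=O(y_0^{-1/4})$. Each interval
therefore contributes $O(y_0^{3/4})$, and the sum is $O(K^{7/8})=o(K)$. By Weyl's
criterion~\cite{KN}, $F(\sqrt n)$ is uniformly distributed modulo $1$. Adding a
constant and a null sequence preserves this property, so both sequences
$\gamma_{n,\pm}$ are uniformly distributed modulo $2\pi$.

\section{BPs of a three-level atom in the quantized field}

Consider the $\Lambda$-type atom of Ref.~\cite{WWL}, with the field frequency set
to one:
\[
H^\Lambda=N+\sum_{l=1}^3\omega_l|l\rangle\langle l|
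+\eta\,(a+a^\dagger)\big(|1\rangle\langle3|+|2\rangle\langle3|+\text{h.c.}\big).
\]
The calculation there assumes $\omega_1=\omega_2$, which we do not require. Let
$|+\rangle=|3\rangle$, $|-\rangle=(|1\rangle+|2\rangle)/\sqrt2$ and
$|d\rangle=(|1\rangle-|2\rangle)/\sqrt2$. The Pauli matrices act on the bright
states $|\pm\rangle$ and annihilate the dark state $|d\rangle$. Up to a constant,
$H^\Lambda$ has the form used in Sec.~III\,C, with $Y=\sigma_x$ and
\[
A=\Delta\sigma_z-\Delta|d\rangle\langle d|
+\kappa\big(|-\rangle\langle d|+|d\rangle\langle-|\big),
\]
where $g=\sqrt2\eta$, $2\Delta=\omega_3-(\omega_1+\omega_2)/2$ and
$\kappa=(\omega_1-\omega_2)/2$. We assume $g,\Delta>0$.

If $\kappa=0$, the dark state decouples and its BPs are trivial. The bright
states form a Rabi model that contains the ground state, so Eqs.~(\ref{gs}) and
(\ref{iso}) apply directly.

For $\kappa\ne0$ we assume that $\delta=g^2-\Delta$ is not an integer. The
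conserved parity is $(-1)^N(\sigma_z-|d\rangle\langle d|)$, and
$A_0=-\Delta|d\rangle\langle d|$. The vectors $|m,\pm\rangle$ have the
unperturbed energy $m-g^2$, and $|m,d\rangle$ has $m-\Delta$. The gap condition
therefore holds in each sector, and Eq.~(\ref{master}) applies. The elements of
$V$ between bright states are unchanged, and those between dark states vanish.
The remaining ones are, with $r=g$,
\[
|\langle n+j,d|V|n,s\rangle|^2=|\langle n+j,s|V|n,d\rangle|^2
=\kappa^2p_n(j)\,\frac{1-s(-1)^j}{2}.
\]
The energy denominators are $-\delta-j$ for $|f_0\rangle=|n,s\rangle$, and
$\delta-j$ for $|f_0\rangle=|n,d\rangle$. In Eq.~(\ref{sum}) we need two kernels,
given here on $(0,\pi]$:
\[
c_j=\frac1{\delta-j}:\quad k(t)=\frac{\pi e^{i\delta(\pi-t)}}{\sin\pi\delta},
\qquad\qquad
c_j=\frac{(-1)^j}{\delta-j}:\quad k(t)=\frac{\pi e^{-i\delta t}}{\sin\pi\delta}.
\]
For these, $\operatorname{Re}k(\pi)$ equals $\pi/\sin\pi\delta$ and
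$\pi\cot\pi\delta$, respectively. Equation~(\ref{master}) then gives, with errors
$O(n^{-1/4}\ln^3n)$,
\begin{align}
\frac{\gamma_{n,s}}{2\pi}&\simeq n+g^2+s\Delta\sqrt{\frac{8g}\pi}\,n^{1/4}
\sin\!\left(4g\sqrt n-\frac\pi4\right)
+\kappa^2\,\frac{1-s\cos\pi\delta}{\sin\pi\delta}\cos(4g\sqrt n),\\
\frac{\gamma_{n,d}}{2\pi}&\simeq n-\frac{2\kappa^2}{\sin\pi\delta}\cos(4g\sqrt n).
\end{align}

The oscillating part of the bright BPs has the form (\ref{F}), so they are
uniformly distributed. The sequence $4g\sqrt n$ is uniformly distributed modulo
$2\pi$~\cite{KN}. Hence the dark BPs are asymptotically distributed as
$(4\pi\kappa^2/\sin\pi\delta)\cos\theta$ with $\theta$ uniform, which is an
arcsine law wrapped on the circle. The limiting distribution of all BPs is the
mixture of these two laws, with weights $2/3$ and $1/3$.

\section{Conclusion and Discussion}

We have determined the BP modulo $2\pi$ for almost all eigenstates of the generic
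Rabi model. For unequal couplings it tends to $\pi(1+\operatorname{Var}b)$. It is
thus nontrivial for almost all levels, unless the couplings lie on one of the
curves where $\operatorname{Var}b$ is an odd integer. For equal couplings every
high level obeys Eq.~(\ref{iso}). Almost all BPs are again nontrivial, and they
fill the circle uniformly. The existence of the BP therefore does not rely on the
RWA, as Wang, Wei and Liang maintained, but its value does. At arbitrarily weak
coupling, the RWA replaces a uniform distribution by a point mass at $\pi$.

The two cases differ because the classical field seen by the atom, of strength
$\sqrt n\,b(t)$, passes through zero only for equal couplings. One may picture
the growing oscillation in Eq.~(\ref{iso}) as an interference between the two
passages in each period.

The adiabatic limit is taken at a fixed level, and the high-level estimates are
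not uniform as $g\to0$ or $g_2\to g_1$. We have not determined the BPs of the
$O(\sqrt K)$ levels excluded from Eq.~(\ref{aniso}), nor those of the three-level
atom with $\kappa\neq0$ and integer $\delta$. Equation~(\ref{gs}) does not cover
the normal phase or the critical region, for which we refer to
Refs.~\cite{UFV,Hwang}.

\end{document}
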